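\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathcal R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}
\title{\bf Power-law thresholds for the rigidity of Landau solutions in the rotated self-similar class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that Landau solutions are the only stationary Navier--Stokes flows in $\mathbb R^3\setminus\{0\}$ bounded by $M/|x|$. For rotated self-similar flows with rotation parameter $\alpha$, Shi and Zhang proved this when $\alpha>C(M+1)$, and when $\alpha$ is below a non-effective threshold. We prove it when $|\alpha|\ge C(M+2)^{3/4}$ and when $|\alpha|\le(M+2)^{-K}$, with absolute constants $C$ and $K$. For small rotation we establish a quantitative form of \v Sver\'ak's classification, valid without any symmetry: the distance to the Landau solution with the same force is at most a power of $M+2$ times the defect of self-similarity. For large rotation we split the mean flow into a part that damps the fluctuation and a part whose shear is $O(M^{3/2})$. Explicit results for DSS and RDSS flows are also obtained. The intermediate range of $\alpha$ remains open.
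\end{abstract}

\section{Introduction}

We study smooth solutions of the stationary Navier--Stokes system
\begin{equation}\label{sns}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0\qquad\text{in }\mathbb R^3\setminus\{0\}
\end{equation}
that obey the bound
\begin{equation}\label{bound}
|u(x)|\le \frac{M}{|x|}.
\end{equation}
Both are preserved by the scaling $u\mapsto\lambda u(\lambda x)$, $p\mapsto\lambda^2p(\lambda x)$. The pressure is normalized to vanish at infinity (see Lemma \ref{lem:reg}). Write $r=|x|$ and $n=x/r$. The \emph{force} of a solution is the momentum flux
\begin{equation}\label{force}
b=\int_{|x|=r}\big((u\cdot n)u+pn-\partial_ru\big)\,dS,
\end{equation}
which does not depend on $r$.

The known solutions are those of Landau \cite{L}; see also \cite[Chapter 8]{T}. For $a\in\mathbb R^3$ define, on the unit sphere,
\begin{equation}\label{landau}
\ell_a=\sqrt{1+|a|^2}-a\cdot n,\quad f_a=\frac2{\ell_a^2}-2,\quad V_a=-2\nabla\log\ell_a,\quad P_a=f_a-\frac{|V_a|^2}2 .
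\end{equation}
Then $u=r^{-1}(V_a+f_an)$, $p=r^{-2}P_a$ solves \eqref{sns}, and its force is
\begin{equation}\label{landauforce}
b(a)=16\pi\Big(A+\frac{A^2}{2}\log\frac{A-1}{A+1}+\frac{4A}{3(A^2-1)}\Big)\frac a{|a|},\qquad A=\frac{\sqrt{1+|a|^2}}{|a|},
\end{equation}
with $b(0)=0$. Every $b\in\mathbb R^3$ is the force of exactly one Landau solution, denoted by $U^b$.

Landau solutions are self-similar (SS), that is, invariant under all scalings. We consider three weaker invariances. Let $Jx=e_3\times x$, and let $\R(\theta)=e^{\theta J}$ be the rotation about the $x_3$-axis. A solution is \emph{rotated self-similar} ($\alpha$-RSS) if
\begin{equation}\label{rss}
u(x)=\lambda\R(-2\alpha\log\lambda)\,u\big(\lambda\R(2\alpha\log\lambda)x\big)\qquad\text{for all }\lambda>0 .
\end{equation}
It is \emph{rotated discretely self-similar} ($(\lambda,\vartheta)$-RDSS) if
\[
u(x)=\lambda\R(-\vartheta)\,u\big(\lambda\R(\vartheta)x\big)
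\]
for one $\lambda>1$ and one angle $\vartheta$. When $\vartheta=0$ it is called \emph{discretely self-similar} ($\lambda$-DSS). An $\alpha$-RSS solution with $\alpha\ne0$ is $e^{\pi/|\alpha|}$-DSS.

\subsection{The rigidity problem and main results}

Tian and Xin \cite{TX} showed that axisymmetric SS solutions are Landau solutions. \v Sver\'ak \cite{S} proved the same for all SS solutions, and raised the following question.

\begin{conjecture}\label{conj}
Every solution of \eqref{sns} that satisfies \eqref{bound} for some $M$ is a Landau solution.
\end{conjecture}

Miura and Tsai \cite{MT} proved the conjecture for small $M$. Kwon and Tsai \cite{KT} gave evidence that no axisymmetric DSS solutions bifurcate from the Landau family. In dimensions four and higher, the bound \eqref{bound} forces $u=0$ \cite{BGLWX}. In the plane there are RSS solutions that are not SS \cite{GW}, which makes the RSS class a natural place to test Conjecture \ref{conj}.

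The closest earlier work, and to our knowledge the best result in this class, is due to Shi and Zhang \cite{SZ}. They proved that an $\alpha$-RSS solution satisfying \eqref{bound} is a Landau solution if $\alpha>C(M+1)$ or $0\le\alpha<\alpha_-(M)$. Their $\alpha_-(M)$ comes from a compactness argument, which gives no lower bound for it. We improve both thresholds.

\begin{theorem}\label{thm:RSS}
There are absolute constants $C,K>0$ with the following property. If $u$ is an $\alpha$-RSS solution satisfying \eqref{bound}, and
\[
|\alpha|\le (M+2)^{-K}\qquad\text{or}\qquad|\alpha|\ge C(M+2)^{3/4},
\]
then $u$ is a Landau solution.
\end{theorem}

The first half follows from a stability estimate in which no symmetry is assumed. When its right side vanishes, it is \v Sver\'ak's theorem.

\begin{theorem}\label{thm:stab}
There is an absolute constant $K_0$ such that every solution of \eqref{sns}, \eqref{bound}, with force $b$, satisfies
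\[
\sup_{x\ne0}\Big(|x|\,|u-U^b|+|x|^2|\nabla(u-U^b)|\Big)\le (M+2)^{K_0}\sup_{x\neq0}|x|\,|u+x\cdot\nabla u| .
\]
\end{theorem}

Shi and Zhang also treated DSS and RDSS solutions with $\lambda$ close to $1$, again by compactness. Here the thresholds become explicit.

\begin{theorem}\label{thm:DSS}
There is an absolute constant $C_1$ such that, with $L=C_1(M+2)$, the following holds for solutions of \eqref{sns}, \eqref{bound}.
\begin{enumerate}
\item[(i)] If $u$ is $\lambda$-DSS and $\log\lambda<2\pi/L$, then $u$ is a Landau solution.
\item[(ii)] If $u$ is $(\lambda,\vartheta)$-RDSS and $\log\lambda<2\pi/L^2$, then $u$ is $\alpha$-RSS, where $2\alpha\log\lambda=\vartheta-2\pi j/m$ for some integers $j$ and $1\le m\le L$.
\end{enumerate}
\end{theorem}

In (ii), let $d$ be the least nonzero value of $|\vartheta-2\pi j/m|$ with $1\le m\le L$. Then $\alpha=0$ or $|\alpha|\ge d/(2\log\lambda)$. So Theorem \ref{thm:RSS} shows that $u$ is a Landau solution if, in addition, $\log\lambda\le d/(2C(M+2)^{3/4})$. The comparison with \cite{SZ} is as follows.

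\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Shi--Zhang \cite{SZ} & this paper\\ \hline
RSS, large rotation & $\alpha>C(M+1)$ & $|\alpha|\ge C(M+2)^{3/4}$\\ \hline
RSS, small rotation & non-effective & $|\alpha|\le(M+2)^{-K}$\\ \hline
DSS & non-effective & $\log\lambda<c/(M+2)$\\ \hline
RDSS & non-effective & RSS if $\log\lambda<c/(M+2)^2$\\ \hline
\end{tabular}
\end{center}

\begin{remark}
The desired statement is rigidity for every $\alpha$. We neither prove nor disprove it, and we do not claim that the exponents are optimal. The constant $K$ can be computed from the proof, but we have not tried to make it small. The exponent $3/4$ comes from a shear bound of order $M^{3/2}$. Large Landau solutions have shear of exactly this order, so a smaller exponent would need a further idea.
\end{remark}

\subsection{Motivation from asymptotics and removable singularities}

Landau solutions give the leading term at infinity of small exterior flows \cite{KS,JS}, and the leading term of small point singularities \cite{MT}. A singularity of size $o(1/|x|)$ is removable \cite{KK}. Blow-up and blow-down limits of large flows with the critical bound solve \eqref{sns}, \eqref{bound}, so rigidity is the natural route to such results without smallness. Theorem \ref{thm:RSS} shows that a spiral limit profile other than a Landau solution must have
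\[
M+2\ \ge\ \max\big\{c|\alpha|^{4/3},\ |\alpha|^{-1/K}\big\}.
\]

\subsection{Strategy of the proofs}

(i) For small $\alpha$ we follow the steps of \v Sver\'ak's proof \cite{S}: the vorticity on $\Sp$ vanishes, and the velocity potential solves Liouville's equation. The first step rests on a maximum principle with drift. For a general drift of size $M$, its constant is exponential in $M$. Our main observation is that every almost self-similar flow has $\|x\cdot u\|_{L^1(\Sp)}$ bounded by an \emph{absolute} constant. This bounds the divergence of the drift in $L^1$, and Trudinger's inequality then makes the constant polynomial. Liouville's equation is handled by a quantitative form of Obata's argument \cite{O}.

(ii) For large $\alpha$ we estimate the energy of the non-axisymmetric part, as in \cite{SZ}, where the method was inspired by Pineau and Vicol \cite{PV}. The critical term is the work of the Reynolds stress against the mean shear. A direct bound for it requires the Reynolds number $M/|\alpha|$ of one period to be small. We use the equations of the mean flow instead. After a friction of size $M$ is added to both sides, the mean flow splits in two. The part driven by the Reynolds stress contributes with a favorable sign, and the rest has shear $O(M^{3/2})$. This allows $M/|\alpha|$ to be as large as $cM^{1/4}$.

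\begin{remark}
The stabilizing sign of the mean-flow distortion is a classical idea in the theory of bounds for shear flows \cite{H,DC}. Theorem \ref{thm:DSS} is in the spirit of determining modes \cite{FP}. A related contrast occurs for bounded entire flows: the general periodic Liouville theorem of \cite{BGWX} assumes a small Reynolds number, whereas the helical one of \cite{HWX} does not.
\end{remark}

\section{Profile equations on $\mathbb R\times\Sp$}

Throughout, $N=M+2$, and $C,c$ denote positive absolute constants. As in \cite{S,SZ}, put $t=\log r$ and
\[
u=r^{-1}U,\qquad U=V+fn,\qquad p=r^{-2}P,
\]
with $V$ tangent to $\Sp$. When applied to $U,V,f,P$, the operators $\nabla,\dv,\Delta$ are those of $\Sp$. On $U$ they act on Cartesian components. The system \eqref{sns} becomes
\begin{gather}
-U_{tt}+U_t-\Delta U+f(U_t-U)+V\cdot\nabla U+\nabla P+(P_t-2P)n=0,\label{cart}\\
\dv V+f+f_t=0.\label{div}
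\end{gather}
By \eqref{A2}, the tangential and normal parts of \eqref{cart} are
\begin{gather}
-V_{tt}+(1+f)V_t-\Delta_HV+\nabla_VV+\nabla(P-2f)=0,\label{tan}\\
-f_{tt}+(f-1)f_t-\Delta f+V\cdot\nabla f-|V|^2-f^2+P_t-2P=0,\label{nor}
\end{gather}
where $\Delta_H$ is the Hodge Laplacian with the sign convention \eqref{A1}. The force is
\begin{equation}\label{force2}
b=\int_{\Sp}(fU+Pn+U-U_t)\,d\sigma .
\end{equation}
Set
\[
Su=u+x\cdot\nabla u=r^{-1}U_t,\qquad Sp=2p+x\cdot\nabla p=r^{-2}P_t,\qquad \eps=\sup_{x\ne0}|x||Su| .
\]

\begin{lemma}\label{lem:reg}
For every $j\ge0$ there is $k_j$, depending only on $j$, such that
\[
|x|^{j+1}|\nabla^ju|+|x|^{j+2}|\nabla^jp|\le N^{k_j},\qquad
|x|^{j+1}|\nabla^jSu|+|x|^{j+2}|\nabla^jSp|\le N^{k_j}\eps .
\]
\end{lemma}

\begin{proof}
We use the interior estimate of \v Sver\'ak and Tsai \cite{ST}. If $-\Delta v+\nabla\pi=\dv F$ and $\dv v=0$ in $B_1$, then
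\[
\|v\|_{W^{1,4}(B_{1/2})}\le C\big(\|F\|_{L^4(B_1)}+\|v\|_{L^4(B_1)}\big).
\]
Fix $x$ and put $\rho=|x|/(2N)$. The solution $v(y)=\rho u(x+\rho y)$ satisfies $|v|\le1$ in $B_1$. Differentiating the equation and iterating the estimate gives $|\nabla^jv|\le C_j$ in $B_{1/2}$.

The pair $(Su,Sp)$ solves the Stokes system with $F=-u\otimes Su-Su\otimes u$. The same iteration therefore gives $|\nabla^jSu(x)|\le C_j\rho^{-j}\eps/|x|$.

The equations now bound $\nabla p$, $\nabla Sp$ and their derivatives. In particular $p$ has a limit at infinity, which we take to be zero. Then $Sp\to0$ too, and integration from infinity bounds $p$ and $Sp$. Constants are absorbed into powers of $N\ge2$.
\end{proof}

\begin{lemma}\label{lem:force}
The map \eqref{landauforce} is a bijection of $\mathbb R^3$, and $|b(a)-b(a')|\ge16\pi|a-a'|$.
\end{lemma}

\begin{proof}
Let $\tau=|a|$. Expanding in $1/A=\tau/\sqrt{1+\tau^2}$ gives
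\[
|b(a)|=16\pi\sum_{j\ge1}\Big(\frac43-\frac1{2j+1}\Big)A^{1-2j},\qquad \sum_{j\ge1}A^{1-2j}=\tau\sqrt{1+\tau^2}.
\]
Each coefficient is at least $1$, and each $A^{1-2j}$ increases with $\tau$. Hence $d|b|/d\tau\ge16\pi$. Thus $b$ is onto, and $b(a)-16\pi a$ is the gradient of a convex radial function. The inequality follows.
\end{proof}

\section{Stability estimate and rigidity when $\alpha$ is small}

In this section a constant, function or tensor field on $\Sp$ is called \emph{tame} if, for every $j$, its $C^j$ norm is at most $N^{k_j}$ with $k_j$ depending only on $j$. We write $O(\eps)$ for a quantity whose $C^j$ norms are at most $N^{k_j}\eps$ in the same sense.

We work on the sphere $t=0$. By Lemma \ref{lem:reg}, $U,P,\eps$ are tame, and every term of \eqref{div}--\eqref{nor} that contains a $t$-derivative is $O(\eps)$.

\subsection{An absolute bound for the radial velocity}

Introduce
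\[
g=f+2,\qquad \omega=\curl V,\qquad B=P+\tfrac12|V|^2-f .
\]
By \eqref{A1}, equations \eqref{div}--\eqref{nor} give
\begin{align}
\dv V&=-f+O(\eps),\label{s1}\\
\nabla B+(\omega V-\nabla\omega)^\perp&=O(\eps),\label{s2}\\
-\Delta f+V\cdot\nabla f&=f^2+2f+2B+O(\eps).\label{s3}
\end{align}
Combining \eqref{s1} with \eqref{s3}, and taking the curl of \eqref{s2}, we obtain
\begin{align}
-\Delta g+\dv(gV)&=2B+O(\eps),\label{s4}\\
-\Delta\omega+\dv(\omega V)&=O(\eps).\label{s5}
\end{align}
The divergence of \eqref{s2} is $\Delta B=\omega^2+V\cdot(\nabla\omega)^\perp+O(\eps)$. The product of \eqref{s2} with $V$ is $V\cdot\nabla B=V\cdot(\nabla\omega)^\perp+O(\eps)$. Therefore
\begin{equation}\label{s6}
-\Delta B+V\cdot\nabla B=-\omega^2+O(\eps).
\end{equation}
Fix an absolute $k_*$ such that, when $\eps\le N^{-k_*}$, the errors in \eqref{s1}--\eqref{s6} are at most $1/(2N)$ pointwise.

\begin{proposition}\label{prop:mass}
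If $\eps\le N^{-k_*}$, then $\|f\|_{L^1(\Sp)}+\|\dv V\|_{L^1(\Sp)}\le C$.
\end{proposition}

\begin{proof}
At a maximum point of $B-f/N$, equations \eqref{s3} and \eqref{s6} give
\[
0\le(-\Delta+V\cdot\nabla)\Big(B-\frac fN\Big)\le-\frac{f^2+2f+2B}N+\frac1N\le\frac{2-2B}{N}.
\]
So $B\le1$ at that point. Since $|f|\le N$, it follows that $B\le3$ on $\Sp$. Integrating \eqref{s4} gives $|\int B|\le C$, and hence $\int|B|\le C$.

Let $h=\max(-g,0)$ and $\chi=\min(h,1)$. Multiplying \eqref{s4} by $-\chi$ yields
\[
\int|\nabla\chi|^2+\int gV\cdot\nabla\chi\le C .
\]
We have $g=-\chi$ where $\nabla\chi\neq0$, and $-f=2+h$ where $\chi>0$. Thus, by \eqref{s1},
\[
\int gV\cdot\nabla\chi=\frac12\int\chi^2\dv V\ge\frac12\int\chi^2(2+h)-C .
\]
Therefore $\int_{\{h\ge1\}}h\le C$, and so $\int h\le C$. Integrating \eqref{s1} gives $\int g\le C$. Finally $\int|g|=\int g+2\int h\le C$, and the claim follows from \eqref{s1}.
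\end{proof}

\subsection{Distance to the Landau family}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The quantities $M,\eps,b$ are invariant under scaling, so it suffices to prove the estimate on $|x|=1$. Let $a'$ satisfy $b(a')=b$. By \eqref{force2} and Lemma \ref{lem:force}, $a'$ is tame. Since $\ell_a\ge(1+2|a|)^{-1}$, the functions \eqref{landau} and their derivatives in $a$ are tame whenever $a$ is tame. This proves the theorem if $\eps>N^{-k_*}$. Assume from now on that $\eps\le N^{-k_*}$.

\medskip\noindent\textbf{Step 1: The tangential flow is almost potential.}
By Proposition \ref{prop:mass}, Lemma \ref{lem:max} applies to $V$ with an absolute $A_0$ and a tame $\Lambda$. Together with elliptic regularity, it gives the implication
\begin{equation}\label{inv}
-\Delta\rho+\dv(\rho V)=O(\eps),\quad\int\rho=O(\eps)\qquad\Longrightarrow\qquad\rho=O(\eps).
\end{equation}
Here one first subtracts the mean of $\rho$, which changes the equation by $O(\eps)$.

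Since $\int\omega=0$, \eqref{s5} and \eqref{inv} give $\omega=O(\eps)$. Then \eqref{s2} gives $\nabla B=O(\eps)$, and \eqref{s4} gives $\int B=O(\eps)$. Hence $B=O(\eps)$. The Hodge decomposition reads
\[
V=\nabla\varphi+O(\eps),\qquad\Delta\varphi=\dv V,
\]
and we normalize $\varphi$ by $\int e^\varphi=4\pi$.

\medskip\noindent\textbf{Step 2: Liouville's equation.}
The Green function of $\Sp$ is bounded by $C(1+|\log d|)$, where $d$ is the distance. Choose an absolute $k\ge1$ with $\|\dv V\|_\infty\le N^k$, and split the Green representation of $\varphi$ at $d=N^{-k}$. The inner part is at most $C$. By Proposition \ref{prop:mass}, the outer part is at most $C\log N$. Since $\varphi$ vanishes somewhere, $|\varphi|\le C\log N$. So $e^{\pm\varphi/2}$ are tame.

Now $-\Delta e^\varphi+\dv(e^\varphi V)=O(\eps)$ and $\int(g-2e^\varphi)=O(\eps)$. By \eqref{s4} and \eqref{inv},
\[
g=2e^\varphi+O(\eps),\qquad\text{and hence}\qquad\Delta\varphi=2-2e^\varphi+O(\eps).
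\]
In terms of $z=e^{-\varphi/2}$, this is
\begin{equation}\label{liou}
z\Delta z-|\nabla z|^2+z^2=1+O(\eps).
\end{equation}

\noindent\textbf{Step 3: The function $z$ is almost affine.}
Write $z=\ell+y$, where $\ell=a_0-a\cdot n$ is the projection of $z$ onto the spherical harmonics of degree at most one. Then $a_0>0$, and $a_0,a$ are tame. Let $Z$ be the traceless Hessian of $z$, which is also the traceless Hessian of $y$.

By \eqref{A3}, the gradient of the left side of \eqref{liou} equals $2z\dv Z-2Z\nabla z$. Thus
\begin{equation}\label{obata}
\dv(Z/z)=O(\eps).
\end{equation}
Pairing this with $\nabla y$ gives $\int|Z|^2/z\le N^C\eps\|\nabla y\|_2$. Since $y$ contains only degrees at least two, $\int|\nabla y|^2\le\frac16\int(\Delta y)^2$. So \eqref{A3} gives $\int|Z|^2\ge\frac13\int(\Delta y)^2$. It follows that $\|y\|_{W^{2,2}}\le N^C\eps$.

Equation \eqref{obata} can also be written as
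\[
\nabla(\Delta y+2y)=2z^{-1}Z\nabla z+O(\eps).
\]
This bounds $\|y\|_{W^{j+3,2}}$ by a power of $N$ times $\|y\|_{W^{j+2,2}}+\eps$. By induction, $y=O(\eps)$.

A direct computation gives $\ell\Delta\ell-|\nabla\ell|^2+\ell^2=a_0^2-|a|^2$. Hence \eqref{liou} implies $a_0=\sqrt{1+|a|^2}+O(\eps)$, that is, $z=\ell_a+O(\eps)$. Recalling the formulas for $g$, $V$ and $B$, we conclude that
\begin{equation}\label{close}
(f,V,P)=(f_a,V_a,P_a)+O(\eps).
\end{equation}

\noindent\textbf{Step 4: Identification of the force.}
By \eqref{force2} and \eqref{close}, $b=b(a)+O(\eps)$. Lemma \ref{lem:force} gives $a=a'+O(\eps)$, so \eqref{close} holds with $a'$ in place of $a$. This bounds $u-U^b$ and its tangential derivatives on $|x|=1$. The radial derivative is $U_t-(u-U^b)$, which is also $O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RSS} for small $\alpha$]
If $\alpha=0$, then $\eps=0$ and Theorem \ref{thm:stab} applies. Let $\alpha\ne0$. Scaling preserves the force and rotation rotates it, so \eqref{rss} implies that $b$ is parallel to $e_3$. Thus $(Jx)\cdot\nabla U^b=JU^b$. Differentiating \eqref{rss} at $\lambda=1$ now gives
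\[
Su=-2\alpha\big((Jx)\cdot\nabla(u-U^b)-J(u-U^b)\big).
\]
By Theorem \ref{thm:stab}, $\eps\le2|\alpha|N^{K_0}\eps$. Take $K=K_0+2$. If $|\alpha|\le N^{-K}$, then $\eps\le\eps/2$. Hence $\eps=0$ and $u=U^b$.
\end{proof}

\section{The DSS and RDSS cases}

Let $u$ be $(\lambda,\vartheta)$-RDSS, and put $T=\log\lambda$. Let $\phi$ be the polar angle and $\theta$ the azimuth. The spherical components of $U$, and the function $P$, are sums of modes $e^{i(kt+m\theta)}$ with coefficients depending on $\phi$. The frequencies lie in the lattice
\[
\mathcal Z=\{(k,m)\in\mathbb R\times\mathbb Z:\ kT+m\vartheta\in2\pi\mathbb Z\},
\]
whose covolume is $2\pi/T$.

Choose $\kappa$ with $2\kappa T-\vartheta\in2\pi\mathbb Q$. The shifts $(t,\theta)\mapsto(t+\tau,\theta+2\kappa\tau)$ act periodically in $\tau$ on spherical components. Denote the average over this action by a bar, and put $\tilde U=U-\bar U$, and similarly for other quantities. The average keeps exactly the modes with $k+2\kappa m=0$. It commutes with the linear operators in \eqref{cart}--\eqref{div}, and $|\bar U|\le M$. Moreover, $\tilde U=0$ if and only if $u$ is $\kappa$-RSS.

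Write $\langle\cdot\rangle=T^{-1}\int_0^T\!\int_{\Sp}\cdot\,d\sigma\,dt$. Integration by parts produces no boundary terms, because the two ends are identified by a rotation. Define
\[
E=\langle|\tilde U|^2\rangle,\qquad D=\langle|\tilde U_t|^2+|\nabla\tilde U|^2\rangle,\qquad
\mathcal P=-\big\langle(\tilde f\bar U_t+\tilde V\cdot\nabla\bar U)\cdot\tilde U\big\rangle .
\]

\begin{lemma}\label{lem:energy}
If $\tilde P$ contains only modes with $k^2+m^2\ge4$, then $D\le\mathcal P+CME$.
\end{lemma}

\begin{proof}
Multiply \eqref{cart} by $\tilde U$ and integrate. The viscous terms give $D$. Since $\tilde U$ satisfies \eqref{div}, the pressure terms give $-\langle\tilde P\tilde f\rangle$. With $\mathcal B(U,W)=f(W_t-W)+V\cdot\nabla W$, the nonlinear term is
\[
\mathcal B(\bar U,\bar U)+\mathcal B(U,\tilde U)+\mathcal B(\tilde U,\bar U).
\]
The first summand is orthogonal to $\tilde U$. The second contributes $-\frac12\langle f|\tilde U|^2\rangle$, by \eqref{div}. The third contributes $-\mathcal P-\langle\tilde f\,\bar U\cdot\tilde U\rangle$. Hence
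\[
D=\mathcal P+\big\langle\tfrac12f|\tilde U|^2+\tilde f\,\bar U\cdot\tilde U+\tilde P\tilde f\big\rangle .
\]

It remains to show that $\langle\tilde P^2\rangle\le CM^2E$. Solve
\[
(\partial_t+1)(\partial_t+2)\Theta+\Delta\Theta=\tilde P
\]
mode by mode. On $e^{ikt}$ times a spherical harmonic of degree $l\ge|m|$, the symbol has real part $2-k^2-l(l+1)\le-\frac12(k^2+l(l+1))$. So $\bar\Theta=0$ and $\|\Theta\|_{W^{2,2}}\le C\|\tilde P\|_2$, in the norms given by $\langle\cdot\rangle$.

In Euclidean variables, $\Delta_x(r\Theta)=r^{-1}\tilde P$ and $-\Delta_xp=\partial_i\partial_j(u_iu_j)$. Test the latter equation with $r\Theta$ on $1<r<\lambda$. The boundary terms cancel by invariance, and we get
\[
\langle\tilde P^2\rangle=-\big\langle U\otimes U:r\nabla_x^2(r\Theta)\big\rangle
=-\big\langle(U\otimes U-\bar U\otimes\bar U):r\nabla_x^2(r\Theta)\big\rangle\le CME^{1/2}\|\tilde P\|_2 .\qedhere
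\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DSS}]
We first choose $\kappa$ so that all points of $\mathcal Z$ of length at most $L$ lie on the line $k+2\kappa m=0$.

In case (i), such points have $k=0$, and we take $\kappa=0$. In case (ii), two independent such points would span an area at most $L^2<2\pi/T$, which is impossible. Also, no nonzero such point has $m=0$. If a nonzero such point $(k_0,m_0)$ exists, take $2\kappa=-k_0/m_0$. Otherwise take $2\kappa=\vartheta/T$. In both cases $2\kappa T$ has the form stated in (ii).

All modes of $\tilde U$ and $\tilde P$ now have $k^2+m^2>L^2$. On one mode, $\partial_\theta U=imU+JU$ in Cartesian components, so $|\nabla U|\ge(|m|-1)|U|$. By orthogonality, $D\ge(L-1)^2E$.

On the other hand, integration by parts and \eqref{div} give
\[
\mathcal P=\big\langle\bar U\cdot(\tilde f\tilde U_t+\tilde V\cdot\nabla\tilde U-\tilde f\tilde U)\big\rangle\le M\sqrt{DE}+ME .
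\]
Lemma \ref{lem:energy} yields $D\le CN^2E$. If $C_1$ is large, then $E=0$, so $u$ is $\kappa$-RSS. In case (i), $u$ is self-similar, and Theorem \ref{thm:stab} shows that it is a Landau solution.
\end{proof}

\section{Energy estimate when $\alpha$ is large}

Let $u$ be $\alpha$-RSS with $|\alpha|\ge1$. We use the notation of Section 4 with $T=\pi/|\alpha|$, $\vartheta=0$ and $\kappa=0$. The spherical components depend only on $\phi$ and $\theta-2\alpha t$. So the bar is both the average in $t$ and the average in $\theta$. Every mode of $\tilde U$ and $\tilde P$ has $|k|\ge2|\alpha|$, and Lemma \ref{lem:energy} gives
\begin{equation}\label{main}
4\alpha^2E\le D\le\mathcal P+CNE .
\end{equation}
We shall prove that $\mathcal P\le CN^{3/2}E$.

\subsection{Equations of the mean flow}

Put $s=\sin\phi$, and let primes denote $d/d\phi$. Write $V=ve_\phi+we_\theta$, and define
\[
\Omega=\bar w/s,\qquad R_1=\ol{\tilde f\tilde v},\qquad R_2=\ol{\tilde v\tilde w}.
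\]
Then $\int_{\Sp}|R_j|\,d\sigma\le E$. The average of \eqref{div} is $(s\bar v)'=-s\bar f$. Integrating from the nearer pole gives
\begin{equation}\label{drift}
|\bar v|\le Ns,\qquad|\bar v'|\le2N .
\end{equation}
The derivatives of $\bar U$ are
\begin{align*}
\partial_\phi\bar U&=(\bar f'-\bar v)n+(\bar v'+\bar f)e_\phi+\bar w'e_\theta,\\
s^{-1}\partial_\theta\bar U&=-\bar wn-\bar w\cot\phi\,e_\phi+(\bar f+\bar v\cot\phi)e_\theta .
\end{align*}
Since $\bar w'-\bar w\cot\phi=s\Omega'$, \eqref{drift} implies
\begin{equation}\label{prod}
\mathcal P\le-\int_{\Sp}\big(R_1\bar f'+R_2\,s\Omega'\big)\,d\sigma+CNE .
\end{equation}

By \eqref{div},
\[
fV_t+\nabla_VV=(fV)_t+fV+\dv(V\otimes V),\qquad
\ol{\tilde V\cdot\nabla\tilde f}=s^{-1}(sR_1)'+\ol{\tilde f^2}.
\]
Let $\Pi=2(\bar P+\ol{v^2}-\bar f)$. Using \eqref{A1} and \eqref{A4}, we average the $e_\phi$-component of \eqref{tan}, then \eqref{nor}, and then the $e_\theta$-component of \eqref{tan}. The results are
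\begin{align}
\tfrac12\Pi'&=\cot\phi\,\big(\ol{w^2}-\ol{v^2}\big)-\ol{fv},\label{m1}\\
-s^{-1}(s\bar f')'+\bar v\bar f'+s^{-1}(sR_1)'&=\Pi+\ol{w^2}-\ol{v^2}+\bar f^2+2\bar f,\label{m2}\\
-s^{-2}(s^3\Omega')'+\bar v\,s\Omega'+s^{-2}(s^2R_2)'&=-2\bar w-2\bar v\bar w\cot\phi-\ol{\tilde f\tilde w}.\label{m3}
\end{align}

We now add a friction term to both sides. For $j=1,2$ let
\[
\mathcal A_jy=-s^{1-2j}(s^{2j-1}y')'+\bar vy'+3Ny .
\]
Then \eqref{m1}--\eqref{m3} and \eqref{drift} give
\begin{equation}\label{fric}
\mathcal A_1\bar f=-s^{-1}(sR_1)'+G_1+\Pi,\qquad
\mathcal A_2\Omega=-s^{-3}(s^2R_2)'+s^{-1}G_2,
\end{equation}
where
\begin{equation}\label{data}
|G_1|+|G_2|\le CN^2,\qquad|\Pi'|\le4N^2/s .
\end{equation}

The operator $\mathcal A_j$ is $-\Delta+\bar v\partial_\phi+3N$ acting on zonal functions on $\mathbb S^{2j}$. By Appendix A, its drift is smooth, and each term on the right of \eqref{fric} is a smooth zonal function. By the maximum principle and the Fredholm alternative, $\mathcal A_j$ is invertible on smooth zonal functions. We may therefore write
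\begin{equation}\label{split}
\bar f=h_1+y_1+y_0,\qquad\Omega=h_2+y_2,
\end{equation}
where
\[
\mathcal A_jh_j=-s^{1-2j}(s^jR_j)',\qquad\mathcal A_jy_j=s^{1-j}G_j\quad(j=1,2),\qquad\mathcal A_1y_0=\Pi .
\]

\subsection{Estimate of the production term}

The parts driven by the Reynolds stress have a favorable sign.

\begin{lemma}\label{lem:sign}
For $j=1,2$ we have $\int_{\Sp}R_j\,s^{j-1}h_j'\,d\sigma\ge0$.
\end{lemma}

\begin{proof}
Multiply the equation of $h_j$ by $s^{2j-1}h_j$ and integrate by parts:
\[
\int_0^\pi s^jR_jh_j'\,d\phi=\int_0^\pi\Big[(h_j')^2+\Big(3N-\frac{\bar v'+(2j-1)\bar v\cot\phi}2\Big)h_j^2\Big]s^{2j-1}\,d\phi .
\]
By \eqref{drift}, the coefficient of $h_j^2$ is at least $N/2$.
\end{proof}

The remaining parts have bounded shear. The proof must allow for a drift $\bar v$ much larger than $\sqrt N$.

\begin{lemma}\label{lem:shear}
We have $|y_0'|+|y_1'|+|sy_2'|\le CN^{3/2}$.
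\end{lemma}

\begin{proof}
\textbf{Estimate of $y_0$.} The function $q=y_0'$ vanishes at the poles and solves
\[
-q''+(\bar v-\cot\phi)q'+(s^{-2}+\bar v'+3N)q=\Pi' .
\]
At a maximum point of $|q|$, \eqref{drift} and \eqref{data} give $(s^{-2}+N)|q|\le4N^2/s$. Since $s^{-2}+N\ge2\sqrt N/s$, we get $|q|\le2N^{3/2}$.

\medskip\noindent\textbf{Size of $y_1$ and $sy_2$.} Fix $j\in\{1,2\}$ and put $\eta=s^{j-1}y_j$. We claim that
\begin{equation}\label{eta}
|\eta|\le CN .
\end{equation}
For $j=1$ this is the maximum principle on $\Sp$. For $j=2$, $\eta$ vanishes at the poles and solves
\[
-\eta''+(\bar v-\cot\phi)\eta'+(s^{-2}-2-\bar v\cot\phi+3N)\eta=G_2 .
\]
The zero-order coefficient is at least $N$, so \eqref{eta} follows again.

\medskip\noindent\textbf{Shear of $y_1$ and $y_2$.} Now put
\[
q=s^{j-1}y_j'=\eta'-(j-1)\eta\cot\phi,\qquad\xi=\bar v-j\cot\phi .
\]
The equation of $y_j$ reads $-q'+\xi q=G_j-3N\eta$. Hence
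\begin{equation}\label{ode}
|q'-\xi q|\le CN^2 .
\end{equation}
Let $Q=\max|q|$. We may assume $Q\ge N^{3/2}$. Since $q$ vanishes at the poles, the maximum is attained at some $\phi_0\in(0,\pi)$, where $q'=0$. If $|\xi(\phi_0)|\ge\sqrt N$, then \eqref{ode} gives $Q\le CN^{3/2}$.

Suppose instead that $|\xi(\phi_0)|<\sqrt N$, and let $\delta=1/(4\sqrt N)$. Where $s\le\delta$, we have $|\bar v|\le\sqrt N/4$ and $|\cot\phi|\ge3\sqrt N$. Thus $\sin\phi_0>\delta$. On $[\phi_0,\phi_0+\delta/2]$ we then have
\[
s\ge\delta/2,\qquad|\xi'|\le2N+2s^{-2}\le CN,\qquad|\xi|\le C\sqrt N .
\]
By \eqref{ode}, $|q'|\le C\sqrt N\,Q$ on this interval. So there is an absolute $c\le1/2$ such that $q$ keeps its sign and $|q|\ge Q/2$ on $I=[\phi_0,\phi_0+c\delta]$. Using \eqref{eta} and $|\cot\phi|\le2/\delta$ on $I$, we find
\[
\tfrac12c\delta Q\le\Big|\int_Iq\,d\phi\Big|\le3\max|\eta|\le CN .
\]
Therefore $Q\le CN^{3/2}$ in this case too.
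\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RSS} for large $\alpha$]
Insert \eqref{split} into \eqref{prod}. By Lemma \ref{lem:sign}, the terms with $h_1$ and $h_2$ are nonpositive. Lemma \ref{lem:shear} then gives
\[
\mathcal P\le CN^{3/2}\int_{\Sp}(|R_1|+|R_2|)\,d\sigma+CNE\le CN^{3/2}E .
\]
By \eqref{main}, $4\alpha^2E\le CN^{3/2}E$. If $|\alpha|$ is at least a sufficiently large absolute multiple of $N^{3/4}$, then $E=0$. Thus $u$ is self-similar, and it is a Landau solution by Theorem \ref{thm:stab}.
\end{proof}

\appendix

\section{Identities on $\Sp$}

For a tangent field $W$, let $W^\perp=n\times W$ and $\curl W=-\dv W^\perp$. Then $\curl W^\perp=\dv W$. With $\omega=\curl V$, we have
\begin{equation}\label{A1}
\nabla_VV=\tfrac12\nabla|V|^2+\omega V^\perp,\qquad\Delta_HV=\nabla\dv V+(\nabla\omega)^\perp .
\end{equation}
For $U=V+fn$, the Gauss and Weingarten formulas give
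\begin{equation}\label{A2}
\begin{aligned}
\Delta U&=\Delta_HV+2\nabla f+(\Delta f-2f-2\dv V)n,\\
V\cdot\nabla U&=\nabla_VV+fV+(V\cdot\nabla f-|V|^2)n .
\end{aligned}
\end{equation}
If $Z=\nabla^2y-\frac12(\Delta y)I$, then the Ricci identity and Bochner's formula give
\begin{equation}\label{A3}
\dv Z=\tfrac12\nabla(\Delta y+2y),\qquad\int|Z|^2=\frac12\int(\Delta y)^2-\int|\nabla y|^2 .
\end{equation}
For an axisymmetric field $W$ and an axisymmetric symmetric tensor $X$, in the frame $(e_\phi,e_\theta)$,
\begin{equation}\label{A4}
\begin{gathered}
\dv W=s^{-1}(sW_\phi)',\qquad\curl W=s^{-1}(sW_\theta)',\\
(\dv X)_\phi=X_{\phi\phi}'+\cot\phi\,(X_{\phi\phi}-X_{\theta\theta}),\qquad(\dv X)_\theta=s^{-2}(s^2X_{\phi\theta})'.
\end{gathered}
\end{equation}

If $W$ and $X$ are smooth, then $W_\phi/s$, $W_\theta/s$, $X_{\phi\phi}$, $X_{\theta\theta}$ and $X_{\phi\theta}/s^2$ are smooth zonal functions. To see this, contract with the smooth fields $se_\phi$ and $se_\theta$. A smooth zonal function that vanishes at both poles is $s^2$ times another one, and $X$ is a multiple of the identity at the poles.

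\section{A quantitative maximum principle}

For $e=0$, the next lemma is the uniqueness statement used in \cite{S}. The point here is the polynomial dependence on $\Lambda$. The proof combines Moser's logarithmic test function with the Trudinger--Moser inequality \cite{Mo}: for nonconstant $\psi\in W^{1,2}(\Sp)$ with mean $\psi_0$,
\begin{equation}\label{TM}
\int_{\Sp}\exp\Big(\frac{4\pi(\psi-\psi_0)^2}{\|\nabla\psi\|_2^2}\Big)\,d\sigma\le C .
\end{equation}

\begin{lemma}\label{lem:max}
Let $\Lambda\ge2$ and $A_0\ge1$. Let $V$ be a smooth tangent field with $\|V\|_{C^1}\le\Lambda$ and $\|\dv V\|_{L^1}\le A_0$. If $\rho$ is smooth and
\[
-\Delta\rho+\dv(\rho V)=e,\qquad\int_{\Sp}\rho\,d\sigma=0,
\]
then $\|\rho\|_\infty\le\Lambda^{CA_0}\|e\|_\infty$.
\end{lemma}

\begin{proof}
We may assume $\max|\rho|=\max\rho=1$. It suffices to show that $\|e\|_\infty\le\tau$ with $0<\tau\le\frac14$ implies $\tau\ge\Lambda^{-CA_0}$.

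The interior gradient estimate on balls of radius $1/\Lambda$ gives $|\nabla\rho|\le C\Lambda$. Hence the set $S_+=\{\rho\ge\frac12\}$ has area at least $c\Lambda^{-2}$. Since $\rho\ge-1$ has mean zero, the set $S_-=\{\rho\le0\}$ also has area at least $c\Lambda^{-2}$.

Put
\[
\rho_\tau=\min\{\max\{\rho,\tau\},\tfrac12\},\qquad\psi=\log\frac{\rho_\tau}\tau,\qquad\mu=\log\frac1{2\tau}\ge\log2 .
\]
Then $0\le\psi\le\mu$. Testing the equation with $\tau^{-1}-\rho_\tau^{-1}\in[0,\tau^{-1}]$ gives
\[
\int|\nabla\psi|^2=\int V\cdot\nabla\psi+\int e\,(\tau^{-1}-\rho_\tau^{-1})\le A_0\mu+4\pi\le CA_0\mu .
\]
We have $\psi=\mu$ on $S_+$ and $\psi=0$ on $S_-$. So $|\psi-\psi_0|\ge\mu/2$ on one of these two sets. By \eqref{TM},
\[
c\Lambda^{-2}\exp(c\mu/A_0)\le C .
\]
Thus $\mu\le CA_0\log\Lambda$, which is the required lower bound for $\tau$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGLWX} J.~Bang, C.~Gui, H.~Liu, Y.~Wang and C.~Xie, Rigidity of steady solutions to the Navier--Stokes equations in high dimensions and its applications, \emph{J. Eur. Math. Soc.} (2025).

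\bibitem{BGWX} J.~Bang, C.~Gui, Y.~Wang and C.~Xie, Liouville-type theorems for steady solutions to the Navier--Stokes system in a slab, arXiv:2205.13259.

\bibitem{DC} C.~R. Doering and P.~Constantin, Energy dissipation in shear driven turbulence, \emph{Phys. Rev. Lett.} 69 (1992).

\bibitem{FP} C.~Foias and G.~Prodi, Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2, \emph{Rend. Sem. Mat. Univ. Padova} 39 (1967).

\bibitem{GW} J.~Guillod and P.~Wittwer, Generalized scale-invariant solutions to the two-dimensional stationary Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 47 (2015).

\bibitem{HWX} J.~Han, Y.~Wang and C.~Xie, Liouville-type theorems for steady Navier--Stokes system under helical symmetry or Navier boundary conditions, arXiv:2312.10382.

\bibitem{H} L.~N. Howard, Bounds on flow quantities, \emph{Annu. Rev. Fluid Mech.} 4 (1972).

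\bibitem{JS} H.~Jia and V.~\v Sver\'ak, Refined asymptotics of the steady Navier Stokes equation around small Landau solutions, preprint (2026).

\bibitem{KK} H.~Kim and H.~Kozono, A removable isolated singularity theorem for the stationary Navier--Stokes equations, \emph{J. Differential Equations} 220 (2006).

\bibitem{KS} A.~Korolev and V.~\v Sver\'ak, On the large-distance asymptotics of steady state solutions of the Navier--Stokes equations in 3D exterior domains, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).

\bibitem{KT} H.~Kwon and T.-P. Tsai, On bifurcation of self-similar solutions of the stationary Navier--Stokes equations, arXiv:2011.02800.

\bibitem{L} L.~D. Landau, A new exact solution of the Navier--Stokes equations, \emph{Dokl. Akad. Nauk SSSR} 43 (1944).

\bibitem{MT} H.~Miura and T.-P. Tsai, Point singularities of 3D stationary Navier--Stokes flows, \emph{J. Math. Fluid Mech.} 14 (2012).

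\bibitem{Mo} J.~Moser, A sharp form of an inequality by N.~Trudinger, \emph{Indiana Univ. Math. J.} 20 (1971).

\bibitem{O} M.~Obata, The conjectures on conformal transformations of Riemannian manifolds, \emph{J. Differential Geom.} 6 (1971).

\bibitem{PV} B.~Pineau and V.~Vicol, On rotated backwards self-similar solutions of the incompressible 3D Navier--Stokes equations, arXiv:2607.09619.

\bibitem{SZ} Y.~Shi and L.~Zhang, Rigidity of Landau solution in the rotated self-similar class, arXiv:2609.24261.

\bibitem{S} V.~\v Sver\'ak, On Landau's solutions of the Navier--Stokes equations, \emph{J. Math. Sci.} 179 (2011).

\bibitem{ST} V.~\v Sver\'ak and T.-P. Tsai, On the spatial decay of 3-D steady-state Navier--Stokes flows, \emph{Comm. Partial Differential Equations} 25 (2000).

\bibitem{TX} G.~Tian and Z.~Xin, One-point singular solutions to the Navier--Stokes equations, \emph{Topol. Methods Nonlinear Anal.} 11 (1998).

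\bibitem{T} T.-P. Tsai, \emph{Lectures on Navier--Stokes Equations}, Graduate Studies in Mathematics 192, American Mathematical Society, 2018.

\end{thebibliography}

\end{document}
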